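\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newcommand{\bc}{\mathbb C}
\newcommand{\bu}{\mathbf U}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Embeddings of global Weyl modules for equivariant map algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

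\begin{abstract}
Fourier, Manning and Senesi embedded the global Weyl modules of a twisted loop algebra into direct sums of untwisted global Weyl modules. We extend this embedding to equivariant map algebras with a free group action, and we study when a single summand suffices. It does on smooth curves, even for ramified actions, apart from an explicit exception in type $A_{2n}$. For free actions on smooth surfaces it does for $\lie{sl}_3$, whereas for $\lie{sl}_n$ with $n$ large no orbit of summands can in general be omitted. In dimension at least three a prescribed summand can fail in every twisted type. Along the way we disprove a conjecture of Bennett, Chari, Greenstein and Manning.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lie g$ be a complex simple Lie algebra and $A$ a finitely generated commutative algebra with maximal spectrum $X$. The global Weyl module $W(\mu)$ is the universal integrable $\lie g\otimes A$--module of highest weight $\mu$. It was introduced in \cite{CP} for loop algebras and in \cite{FL,CFK} in general. In one variable it is free over its endomorphism ring \cite{CP,CL,FoL,Nao}. Much less is known in several variables.

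If a finite group $\Gamma$ acts on $\lie g$ and on $A$, the equivariant map algebra $(\lie g\otimes A)^\Gamma$ has global Weyl modules $W^\Gamma(\lambda)$, indexed by the dominant weights of $\lie g^\Gamma$. For twisted loop algebras they are due to Fourier, Manning and Senesi, whose main result \cite[Theorem 3.4]{FMSe} is that the canonical map
\begin{equation}\label{map}
W^\Gamma(\lambda)\longrightarrow\bigoplus_{\mu}W(\mu)
\end{equation}
is injective. Here $\mu$ runs over the dominant weights of $\lie g$ restricting to $\lambda$. Their proof compares ranks of free modules and is therefore tied to one variable.

Fourier, Manning and Savage \cite{FMSa} later defined $W^\Gamma(\lambda)$ whenever a Cartan subalgebra of $\lie g^\Gamma$ has abelian centralizer in $\lie g$. They proved finiteness theorems for abelian groups acting freely on $X$ and by diagram automorphisms on $\lie g$. For twisted current algebras, where the action on $X$ is not free, freeness of the global Weyl module was established in \cite{CIK,Chi}, building on \cite{FK}; see \cite{HY} for the relation with global Demazure modules. We are not aware of an extension of the embedding \eqref{map} to several variables.

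Our results are summarized below; the precise statements are Theorems \ref{main1}, \ref{main2} and \ref{main3}.

\begin{thm}
If $\Gamma$ acts freely on $X$, then every global Weyl module of \cite{FMSa} embeds canonically in a direct sum of modules $W(\mu)$ with $\mu$ restricting to $\lambda$. If $\Gamma$ acts non-trivially on $\lie g$ by diagram automorphisms, we have in addition the following.
\begin{enumerate}
\item If $X$ is a smooth curve and the action on $X$ is generically free, then each component of \eqref{map} is injective. The only exception is an explicit ramified case in type $A_{2n}$, in which \eqref{map} itself has a kernel.
\item If $X$ is a smooth surface with a free action, then each component is injective for $\lie g=\lie{sl}_3$. For $\lie g=\lie{sl}_n$ with $n$ large, there is a weight $\lambda$ for which no component is injective and no $\Gamma$--orbit of summands can be omitted.
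\item If $\dim X\ge3$ and the action is free, then for every such $\lie g$ there is a weight $\lambda$ for which some component is not injective.
\end{enumerate}
\end{thm}

For twisted loop algebras, part (1) replaces the direct sum by any one of its summands. This corrects a remark made without proof in \cite[Section 7.3]{FMSe}. Part (2) shows that the phenomenon asserted there does occur for twisted multiloop algebras in two variables.

The negative results come from the canonical map of $W(\mu)$ to a tensor product of fundamental global Weyl modules. Bennett, Chari, Greenstein and Manning conjectured that, for polynomial and Laurent polynomial rings, every non-zero map from a global Weyl module to such a tensor product is injective \cite[Conjecture 2.5]{BCGM}. We show that this fails in three variables for every $\lie g\ne\lie{sl}_2$, and in two variables for $\lie{sl}_n$ with $n$ large.

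Several ideas are borrowed. The extension of finite--dimensional modules from $(\lie g\otimes A)^\Gamma$ to $\lie g\otimes A$ is the untwisting of \cite{FKKS}. The passage from freeness and generic fibers to injectivity is a familiar argument for current algebras; compare \cite{BCGM,HY}. Our counterexamples start from two known geometric facts: jet schemes of a quadric cone in several variables can have excess dimension \cite{Mus}, and the commuting variety of a large Borel subalgebra is reducible (see \cite{GG} and the references there).

Sections \ref{prelim} and \ref{global} contain the notation and the statements. In Section \ref{finite} we reduce questions of injectivity to finite--dimensional modules. Section \ref{tensor} treats tensor products in the untwisted case, and Section \ref{proofs} contains the proofs of the main theorems. Results are cited by the number of their subsection.

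\section{Preliminaries}\label{prelim}

\subsection{}
All algebras are over $\bc$, and $A$ is finitely generated, commutative and unital. We set
\[L=\lie g\otimes A,\qquad L^\Gamma=(\lie g\otimes A)^\Gamma,\qquad R=A^\Gamma.\]
The algebra $R$ is finitely generated, and $L$ and $L^\Gamma$ are finite $R$--modules. Let $\Gamma_x$ be the stabilizer of $x\in X=\Max A$; the action is \emph{free} if all $\Gamma_x$ are trivial. If $J\subset R$ is an ideal of finite codimension, then $A/JA=\prod_xB_x$ is a finite product of finite--dimensional local algebras, and
\begin{equation}\label{split}
L^\Gamma/JL^\Gamma=(\lie g\otimes A/JA)^\Gamma\cong\bigoplus_xL_x,\qquad L_x=(\lie g\otimes B_x)^{\Gamma_x},
\end{equation}
where the sum contains one point from each orbit.

\subsection{}
The subalgebra $\lie g_0=\lie g^\Gamma$ is reductive in $\lie g$. Fix a Cartan subalgebra $\lie h_0$ and positive roots for $\lie g_0$. Let $Q_0^+$ be the monoid they generate, and let $P_0^+$ be the set of highest weights of the finite--dimensional simple $\lie g_0$--modules $V_0(\lambda)$.

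We call the action on $\lie g$ \emph{quasi-split} if the centralizer $\lie h$ of $\lie h_0$ in $\lie g$ is abelian. This is the standing assumption of \cite{FMSa}. It holds if $\Gamma$ is cyclic or acts by diagram automorphisms, that is, by permuting Chevalley generators. In the quasi-split case $\lie h$ is a Cartan subalgebra of $\lie g$. We choose the positive roots of $\lie g$ by the sign of their real part on a generic element of $\lie h_0$ which is dominant for $\lie g_0$. Thus no positive root restricts to an element of $-Q_0^+$. For diagram automorphisms we use the given triangular decomposition.

We write $X_i^\pm,H_i$ $(i\in I)$ for the Chevalley generators of $\lie g$, and use $\lie n^\pm$, $\alpha_i$, $\omega_i$, $Q^+$, $P^+$ and $V(\mu)$ in the usual sense. The restriction of $\mu$ to $\lie h_0$ is $\bar\mu$, and $|\mu|=\sum_i\mu(H_i)$.

\subsection{}\label{grading}
Suppose that $\lie g_0$ is not abelian. Let $e,h,f$ be a principal $\lie{sl}_2$--triple of $\lie g_0$, with $h\in\lie h_0$ taking the value $2$ on the simple roots. For $\lie L=\lie g$, $L$ or $L^\Gamma$, let $\lie L[k]$ be the $k$--eigenspace of $\ad h$.

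\begin{lem}
Let $\lie L=L$, or let $\lie L=L^\Gamma$ where $\Gamma$ acts freely on $X$ or by diagram automorphisms on $\lie g$. Then $\lie L[0]=\sum_{k>0}[\lie L[k],\lie L[-k]]$. In particular $\lie L$ is perfect.
\end{lem}
\begin{proof}
The spaces $\lie g[k]$, $k\ne0$, generate a subalgebra which is a non-zero ideal. This gives the identity for $\lie g$, and hence for $\lie g\otimes B$ with $B$ any commutative unital algebra. For a free action, the identity for $L^\Gamma$ holds modulo each maximal ideal of $R$ by \eqref{split}, and Nakayama's lemma applies. For diagram automorphisms the triple is principal in $\lie g$. Then the equivariant map $\ad f:\lie g[2]\to\lie g[0]$ is onto, so $L^\Gamma[0]=[f,L^\Gamma[2]]$.
\end{proof}

We shall use repeatedly that the radical of a finite--dimensional perfect Lie algebra acts nilpotently on every finite--dimensional module.

\subsection{}
Let $v,v'$ be vectors in two modules for a Lie algebra $\lie a$. We write $v\succeq v'$ (over $\lie a$) if every element of $\bu(\lie a)$ which kills $v$ also kills $v'$. Equivalently, $v\mapsto v'$ extends to a homomorphism $\bu(\lie a)v\to\bu(\lie a)v'$. The relation is transitive and compatible with tensor products. If $v\succeq v'$ and $v\succeq v''$, with $v',v''$ in the same module, then $v\succeq v'+v''$.

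\section{Global Weyl modules}\label{global}

\subsection{}\label{untwisted}
For $\mu\in P^+$, the $L$--module $W(\mu)=W_A(\mu)$ is generated by $w_\mu$ with relations
\[(\lie n^+\otimes A)w_\mu=0,\qquad H_iw_\mu=\mu(H_i)w_\mu,\qquad (X_i^-)^{\mu(H_i)+1}w_\mu=0.\]
It is locally finite over $\lie g$ and has the same weights as $V(\mu)$. A non-zero vector satisfying these relations is called a highest weight vector. For $\mu=\omega_{i_1}+\dots+\omega_{i_s}$ we have a homomorphism
\[\tau_\mu:W(\mu)\to W(\omega_{i_1})\otimes\dots\otimes W(\omega_{i_s}),\qquad w_\mu\mapsto\bw_\mu:=w_{\omega_{i_1}}\otimes\dots\otimes w_{\omega_{i_s}}.\]

We recall a consequence of Garland's identity \cite[Lemma 1.3]{CP}. If $v$ is a highest weight vector of weight $\ell$ for $\lie{sl}_2\otimes A$ and $a\in A$, then
\begin{equation}\label{garland}
\sum_{j=0}^\ell(f\otimes a^{\ell-j})P_j(a)v=0,\qquad\text{where}\quad \sum_{j\ge0}P_j(a)y^j=\exp\Big(-\sum_{k\ge1}\frac{h\otimes a^k}{k}y^k\Big).
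\end{equation}
It follows that $(H_i\otimes A)w_\mu=0$ if $\mu(H_i)=0$, and that $(H_i\otimes a)(H_i\otimes b)w_\mu=(H_i\otimes ab)w_\mu$ if $\mu(H_i)=1$. Thus the surjection $W(\omega_i)\to V(\omega_i)\otimes A$ is bijective in weight $\omega_i$, and
\begin{equation}\label{fund}
W(\omega_i)=V(\omega_i)\otimes A
\end{equation}
if $\omega_i$ is minuscule. The same holds for the $5$--dimensional module of $B_2$ and the $7$--dimensional module of $G_2$. Indeed, the only other possible constituent is trivial, and $\lie g\otimes V(\omega_i)$ has no invariants.

\subsection{}
\begin{defn}[\cite{FMSe,FMSa}]
For $\lambda\in P_0^+$, the global Weyl module $W^\Gamma(\lambda)$ is the largest quotient of $\bu(L^\Gamma)\otimes_{\bu(\lie g_0)}V_0(\lambda)$ with weights in $\lambda-Q_0^+$. Its generator of weight $\lambda$ is denoted by $w^\Gamma_\lambda$.
\end{defn}

This makes sense for any action on $\lie g$. The module is a sum of finite--dimensional simple $\lie g_0$--modules. If an $L^\Gamma$--module $M$ is also such a sum and has weights in $\lambda-Q_0^+$, then $w_\lambda^\Gamma\succeq v$ for all $v\in M_\lambda$. Let $\widetilde W(\lambda)$ be the $L$--module obtained by replacing $L^\Gamma$ with $L$ in the definition.

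In the quasi-split case, let $P^+(\lambda)$ be the finite set of $\mu\in P^+$ such that $\bar\mu=\lambda$ and all weights of $V(\mu)$ restrict into $\lambda-Q_0^+$. For $S\subset P^+(\lambda)$ we have a homomorphism
\[\phi_S:W^\Gamma(\lambda)\to\bigoplus_{\mu\in S}W(\mu),\qquad w_\lambda^\Gamma\mapsto w_S:=\sum_{\mu\in S}w_\mu,\]
and we write $\phi_\mu$ if $S=\{\mu\}$.

For diagram automorphisms, $P^+(\lambda)=\{\mu\in P^+:\bar\mu=\lambda\}$. Two dominant weights have the same restriction if and only if they contain equally many fundamental weights from each $\Gamma$--orbit. Each $\gamma\in\Gamma$ fixes $L^\Gamma$ and carries the relations of $w_\mu$ to those of $w_{\gamma\mu}$. Therefore
\begin{equation}\label{twist}
\ker\phi_\mu=\ker\phi_{\gamma\mu},\qquad\text{and}\qquad \bw_\mu\succeq\bw_\nu\ \text{ over }L^\Gamma\ \text{ whenever }\bar\mu=\bar\nu.
\end{equation}

\subsection{}\label{main1}
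Our first result needs no hypothesis on the group or on the singularities of $X$.

\begin{thm}
Let $\Gamma$ act freely on $X$, and let $\lambda\in P_0^+$. Then the canonical map $W^\Gamma(\lambda)\to\widetilde W(\lambda)$ is injective. If the action on $\lie g$ is quasi-split, then so is
\[\phi_{P^+(\lambda)}:W^\Gamma(\lambda)\longrightarrow\bigoplus_{\mu\in P^+(\lambda)}W(\mu).\]
\end{thm}

\subsection{}\label{main2}
Let $\Gamma$ act by diagram automorphisms. We call $\lambda$ \emph{exceptional} if $\lie g$ is of type $A_{2n}$, $\lambda(H_n+H_{n+1})\ne0$, and at least two orbits in $X$ consist of points whose stabilizers act non-trivially on $\lie g$.

\begin{thm}
Let $\Gamma$ act on $\lie g$ by diagram automorphisms. Let $A$ be the coordinate ring of a smooth curve on which only finitely many points have a non-trivial stabilizer. If $\lambda$ is not exceptional, then $\phi_\mu$, and even $\tau_\mu\circ\phi_\mu$, is injective for every $\mu\in P^+(\lambda)$. If $\lambda$ is exceptional, then $\phi_{P^+(\lambda)}$ is not injective.
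\end{thm}

\subsection{}\label{main3}
In higher dimension the answer depends on $\lie g$.

\begin{thm}
Let $\Gamma$ act freely on $X$, and non-trivially on $\lie g$ by diagram automorphisms.
\begin{enumerate}
\item[(i)] If $\lie g=\lie{sl}_3$ and $\dim\lie m/\lie m^2\le2$ for all $\lie m\in\Max A$, then every $\tau_\mu\circ\phi_\mu$, and hence every $\phi_\mu$, is injective.
\item[(ii)] If $\dim X\ge3$, then some $\phi_\mu$ is not injective.
\item[(iii)] There is an absolute constant $n_0$ with the following property. If $\dim X\ge2$ and $\lie g=\lie{sl}_n$ with $n\ge n_0$, then there is $\lambda$ such that $P^+(\lambda)$ has at least two $\Gamma$--orbits, and $\phi_S$ is injective if and only if $S$ meets every orbit.
\end{enumerate}
\end{thm}

Every homomorphism $W^\Gamma(\bar\mu)\to W(\mu)$ sends the generator into $W(\mu)_\mu$, so it is $\phi_\mu$ followed by an endomorphism. In (iii), therefore, $W^\Gamma(\lambda)$ has no embedding at all into any $W(\mu)$ with $\bar\mu=\lambda$.

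\section{Finite--dimensional quotients}\label{finite}

In this section $\lie g_0$ is not abelian, and $\Gamma$ acts freely on $X$ or by diagram automorphisms on $\lie g$.

\subsection{}\label{fingen}
Fix $\lambda\in P_0^+$, set $\ell=\lambda(h)$, and choose generators $r_1,\dots,r_n$ of $R$. Let $Z$ be the subalgebra of $\bu(h\otimes R)$ generated by the finitely many elements $P_j(r_i)$, $j\le\ell$. Let $(\lie L,W,w)$ be either $(L^\Gamma,W^\Gamma(\lambda),w_\lambda^\Gamma)$ or, in the quasi-split case, $(L,W(\mu),w_\mu)$ with $\mu\in P^+(\lambda)$. By the universal property, $(uw)z=uzw$ defines a right action of $Z$ on $W$. The maps $\phi_S$ are $Z$--linear. The following extends the finiteness theorems of \cite{CFK,FMSe,FMSa}.

\begin{prop}
The $Z$--module $W$ is finitely generated. Every finite--dimensional quotient of the $\lie L$--module $W$ is a quotient of $W/W\lie a$ for an ideal $\lie a\subset Z$ of finite codimension, and is killed by $J\lie L$ for an ideal $J\subset R$ of finite codimension.
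\end{prop}
\begin{proof}
The eigenvalues of $h$ on $W$ lie between $-\ell$ and $\ell$. By the PBW theorem the $\ell$--eigenspace is $T=\bu(\lie L[0])w$. Since $h\otimes R$ is central in $\lie L[0]$, the left and right actions of $Z$ agree on $T$.

Regard $W$ as a module for $\lie L_Z=\lie L\otimes Z$, which is a Lie algebra over $R\otimes Z$. The annihilator $\lie K\subset\lie L_Z$ of $T$ is a subalgebra. It contains $\lie L_Z[k]$ for $k>0$ and is normalized by $\lie L_Z[0]$. Set
\[p_i=\sum_{j=0}^\ell r_i^{\ell-j}\otimes P_j(r_i)\in R\otimes Z.\]
By \eqref{garland} we have $p_if\in\lie K$. The map $\ad f:\lie L[k]\to\lie L[k-2]$ is onto for $k\le1$, so induction on $j$ gives
\[p_i^j\,\lie L_Z[-k]=\big[\,p_if,\ p_i^{j-1}\lie L_Z[2-k]\,\big]\subset\lie K\qquad(0<k\le2j).\]
With Lemma \ref{grading} we obtain $p_i^c\lie L_Z\subset\lie K$ for large $c$. This ideal kills $w$, and hence $W$. As $p_i$ is monic in $r_i$, the algebra $D=(R\otimes Z)/(p_1^c,\dots,p_n^c)$ is finite over $Z$. Consequently the image of $\lie L_Z$ in $\End W$ is a finite $Z$--module.

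If $x\in\lie L[k]$ and $y\in\lie L[-k]$ with $k\ne0$, then $x$, $y$ and $\exp(\ad x)y$ act nilpotently on $W$. The component of $\exp(\ad x)y$ in degree zero is $[x,y]$. By Lemma \ref{grading}, $\lie L$ is therefore spanned by elements acting nilpotently. Choose finitely many of them which generate the image of $\lie L_Z$ over $Z$. The ordered monomials in these elements, applied to $w$, span $W$ over $Z$, and only finitely many are non-zero.

Finally let $v$ be the image of $w$ in a finite--dimensional quotient. We may take $\lie a=\{z\in Z:zv=0\}$ and $J=\ker(R\to D/\lie aD)$.
\end{proof}

\subsection{}\label{criterion}
By a \emph{test vector} we mean the image of $w_\lambda^\Gamma$ in a finite--dimensional quotient of $W^\Gamma(\lambda)$.

\begin{cor}
(i) If a vector $y$ in an $L^\Gamma$--module satisfies $y\succeq v$ for all test vectors $v$, then $y\succeq w_\lambda^\Gamma$.

(ii) Suppose that $\phi_S$ is injective, and let $v$ be a test vector. Then there are finite--dimensional quotients $M_\mu$ of the $L$--modules $W(\mu)$ such that the image $v'$ of $w_S$ in $\bigoplus_{\mu\in S}M_\mu$ satisfies $v'\succeq v$ over $L^\Gamma$.
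\end{cor}
\begin{proof}
Let $\lie a$ run over the ideals of finite codimension in $Z$. The submodules $W^\Gamma(\lambda)\lie a$ have finite codimension, and their intersection is zero by Krull's theorem. This gives (i). In (ii), choose $\lie a$ for $v$ as in Proposition \ref{fingen}. By the Artin--Rees lemma, $\phi_S^{-1}\big(\bigoplus W(\mu)\lie a^k\big)\subset W^\Gamma(\lambda)\lie a$ for large $k$. Take $M_\mu=W(\mu)/W(\mu)\lie a^k$.
\end{proof}

\subsection{}\label{local}
Let $\Gamma$ act by diagram automorphisms, and let $v$ be a test vector. Choose $J$ as in Proposition \ref{fingen} and use \eqref{split}. Then $v$ is a sum of weight vectors $v'$ for $\bigoplus_x\lie h^{\Gamma_x}$. Each $v'$ is a highest weight vector for each $L_x$, of a weight $\lambda_x$ which is dominant for $\lie g^{\Gamma_x}$. Write $v_x$ for $v'$ regarded as the generator of the $L_x$--module $\bu(L_x)v'$. Since the $L_x$ commute,
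\begin{equation}\label{factor}
\bigotimes_xv_x\succeq v'\ \text{ over }L^\Gamma,\qquad\sum_x\lambda_x|_{\lie h_0}=\lambda.
\end{equation}

\begin{lem}
Suppose that $\lambda=\bar\mu$ is not exceptional. Then each $\lambda_x$ is the restriction of some $\mu_x\in P^+$. If $\bw_{\mu_x}\succeq v_x$ over $L^\Gamma$ for all $x$, then $\bw_\mu\succeq v'$.
\end{lem}
\begin{proof}
A dominant weight $\lambda_x$ fails to lift only if $\lie g$ is of type $A_{2n}$, the group $\Gamma_x$ acts non-trivially on $\lie g$, and $\lambda_x(H_n+H_{n+1})\in\frac12+\mathbb Z$. The numbers $\lambda_x(H_n+H_{n+1})$ are non-negative and their sum is the integer $\mu(H_n+H_{n+1})$. If one is not an integer, then two are not, and $\lambda$ is exceptional. For the second claim, \eqref{twist} and \eqref{factor} give $\bw_\mu\succeq\bigotimes_x\bw_{\mu_x}\succeq\bigotimes_xv_x\succeq v'$.
\end{proof}

\section{Tensor products of fundamental modules}\label{tensor}

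No group action is involved in this section. We write $\cP_d=\bc[t_1,\dots,t_d]$.

\subsection{}\label{tensorthm}
\begin{defn}
Let $\nu\in P^+$ with $|\nu|\ge2$. An element $u\in\bu(L)$ is a \emph{$\nu$--obstruction} if $uw_\nu\ne0$, while $u(w_{\nu'}\otimes w_{\nu''})=0$ whenever $\nu=\nu'+\nu''$ with $\nu',\nu''\in P^+\setminus\{0\}$.
\end{defn}

For such $u$ we have $0\ne uw_\nu\in\ker\tau_\nu$. Conversely, if $|\nu|$ is minimal subject to $\ker\tau_\nu\ne0$, then every $u$ with $0\neq uw_\nu\in\ker\tau_\nu$ is an obstruction, because the maps $\tau_{\nu'}\otimes\tau_{\nu''}$ are injective.

\begin{thm}\mbox{}
\begin{enumerate}
\item[(i)] Let $\lie g=\lie{sl}_3$ and let $B$ be a finite--dimensional local quotient of $\cP_2$. Then $\bw_\nu\succeq v$ over $\lie g\otimes B$ for every highest weight vector $v$ of weight $\nu$ in a finite--dimensional module.
\item[(ii)] If $\lie g\ne\lie{sl}_2$ and $A=\cP_3$, then a $\nu$--obstruction exists for some $\nu$.
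\item[(iii)] There are integers $2\le m\le30$ and $N\ge1$ with the following property. Let $\lie g=\lie{sl}_n$, $A=\cP_2$ and $\nu=\omega_{i_1}+\dots+\omega_{i_m}$, where $i_1,\ i_2-i_1,\dots,\ i_m-i_{m-1},\ n-i_m$ are all at least $N$. Then a $\nu$--obstruction exists.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{sl3}--\ref{thirty}. We denote by $G$ the simply connected group with Lie algebra $\lie g$. If $B$ is finite--dimensional and local, then $G(B)$ is the semidirect product of $G$ and a unipotent group, and every finite--dimensional $\lie g\otimes B$--module is a rational $G(B)$--module.

\subsection{}\label{sl3}
\begin{proof}[Proof of Theorem \ref{tensorthm}(i)]
Put $b=\dim B$ and consider the scheme
\[Y=\{(p,\xi)\in B^3\times B^3:\ p_1\xi_1+p_2\xi_2+p_3\xi_3=0\},\]
which is cut out by $b$ equations in $\bc^{6b}$. Let $Y^\circ$ be the open subset where both $p$ and $\xi$ are non-zero modulo the maximal ideal. It is smooth of dimension $5b$. Identifying the two copies of $B^3$ with $W_B(\omega_1)$ and $W_B(\omega_2)$, we see that $Y^\circ$ is the $G(B)$--orbit of $(w_{\omega_1},w_{\omega_2})$, with stabilizer $\exp(\lie n^+\otimes B)$.

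By Brian\c con's theorem \cite{Bri}, the ideals of colength $c\ge1$ in $\bc[[t_1,t_2]]$ form a variety of dimension $c-1$. Hence the vectors $p$ whose entries generate an ideal of colength $c$ in $B$ form a set of dimension at most $c-1+3(b-c)$. For each such $p$, the possible $\xi$ form a space of dimension $2b+c$. The total is at most $5b-c-1$. By symmetry, $\dim(Y\setminus Y^\circ)\le5b-2$. Thus $Y$ is a complete intersection, hence Cohen--Macaulay, and every regular function on $Y^\circ$ extends to $Y$.

Let $\varphi$ be a linear form on the module containing $v$. The function $g\mapsto\varphi(gv)$ descends to a function on $Y^\circ$ of bidegree $(\nu(H_1),\nu(H_2))$ in $(p,\xi)$. It is the restriction of a polynomial of that bidegree, so $\varphi(gv)=\psi(g\bw_\nu)$ for some linear form $\psi$. Differentiating gives $\varphi(uv)=\psi(u\bw_\nu)$ for all $u\in\bu(\lie g\otimes B)$. Hence $u\bw_\nu=0$ implies $uv=0$.
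\end{proof}

\subsection{}\label{quadric}
In three variables, functions no longer extend. Let $q$ be a non-degenerate quadratic form on a space $V$ of dimension $r$, with $3\le r\le7$. Put $B_N=\cP_3/(t_1,t_2,t_3)^N$. For $z=\sum_{|\alpha|<N}z_\alpha t^\alpha\in V\otimes B_N$ write $q(z)=\sum_{|\alpha|<N} q_\alpha t^\alpha$. We grade $S_N=\bc[V\otimes B_N]$ by giving the coordinates of $z_\alpha$ \emph{grade} $|\alpha|$, so that $q_\alpha$ has grade $|\alpha|$. Let
\[Y_N=\{z\in V\otimes B_N:\ q(z)=0,\ z_0\ne0\}.\]
For $\alpha\ne0$, the polynomial $q_\alpha$ is $2(z_0,z_\alpha)$ plus terms in the $z_\beta$ with $|\beta|<|\alpha|$. So the $q_\alpha$ have independent differentials along $Y_N$, and $Y_N$ is an iterated affine bundle over the punctured cone $Y_1$. In particular it is smooth and irreducible.

\begin{lem}
For some $N$ and some $j<N$ there is a regular function of grade $j$ on $Y_N$ which is not the restriction of a polynomial.
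\end{lem}
\begin{proof}
Let $\lie z$ be the ideal generated by the coordinates of $z_0$, and put $\bar S_N=S_N/(q_0)$. The cone $q=0$ is Cohen--Macaulay of dimension $r-1$. Hence the only non-zero local cohomology module of $\bar S_N$ along $\lie z$ is
\[E_N=H^{r-1}_{\lie z}(\bar S_N)=E_1\otimes\bc[z_\alpha:0<|\alpha|<N],\]
and its grades are non-negative. Let $K$ be the Koszul complex of $\bq_N=(q_\alpha)_{0<|\alpha|<N}$ on $\bar S_N$, placed in cohomological degrees $\le0$. Its local hypercohomology is the Koszul homology of $E_N$:
\[\mathbb H^i_{\lie z}(K)=H_{r-1-i}(\bq_N;E_N).\]
Where $z_0\ne0$, the complex $K$ resolves $\mathcal O_{Y_N}$. The long exact sequence
\[\cdots\to\mathbb H^i_{\lie z}(K)\to H^i(K)\to H^i(Y_N,\mathcal O)\to\mathbb H^{i+1}_{\lie z}(K)\to\cdots\]
therefore gives graded isomorphisms
\begin{equation}\label{koszul}
H_{r-2}(\bq_N;E_N)\cong\coker(S_N\to\bc[Y_N]),\qquad H_{r-1+i}(\bq_N;E_N)\cong H_i(\bq_N;\bar S_N)\quad(i>0).
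\end{equation}
We also use, for a subfamily $\bq$ of $\bq_N$ and a further member $q_\beta$, the exact sequence
\begin{equation}\label{step}
0\to H_i(\bq;E_N)/q_\beta H_i(\bq;E_N)\to H_i(\bq,q_\beta;E_N)\to H_{i-1}(\bq;E_N),
\end{equation}
whose first map preserves grades.

Suppose that the lemma is false. Then $H_{r-2}(\bq_N;E_N)$ vanishes in grades $<N$, for all $N$. Each $q_\beta$ has positive grade, so by \eqref{step} and the graded Nakayama lemma the same is true of $H_{r-2}(\bq;E_N)$ for every subfamily $\bq$. If $\bq\subset\bq_{22}$, then $H_{r-2}(\bq;E_{22})$ is a graded direct summand of $H_{r-2}(\bq;E_N)$ for all $N\ge22$, and hence is zero. Induction on the size of $\bq$, using \eqref{step}, now shows that $H_i(\bq;E_{22})=0$ for all $i\ge r-2$.

By \eqref{koszul}, the quadrics $q_\alpha$ with $|\alpha|<22$ form a regular sequence. Their zero set thus has codimension $\binom{24}3=2024$ in $V\otimes B_{22}$. But it contains $V\otimes(t_1,t_2,t_3)^{11}$, which has codimension $r\binom{13}3\le2002$. This is a contradiction.
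\end{proof}

\subsection{}\label{levi}
The next lemma reduces Theorem \ref{tensorthm}(ii) to rank two.

\begin{lem}
Let $\lie g'\subset\lie g$ correspond to a connected subdiagram $I'$, and let $\nu\in P^+$ be supported on $I'$. A $\nu$--obstruction for $\lie g'$ is also one for $\lie g$.
\end{lem}
\begin{proof}
The vanishing conditions are inherited, so it suffices to show that the global Weyl module $W'(\nu)$ of $\lie g'\otimes A$ injects into $W(\nu)$. Let $\pi:\lie h\to\lie h\cap\lie g'$ be the projection killing the $H_i$ with $i\notin I'$. For $c$ in the center of the Levi subalgebra $\lie g'+\lie h$, let $c\otimes a$ act on $W'(\nu)$ by the endomorphism $w_\nu\mapsto(\pi(c)\otimes a)w_\nu$. Then $(H_i\otimes A)w_\nu=0$ for $i\notin I'$.

Induce this module parabolically to $L$. For $i\notin I'$, the vector $X_i^-w_\nu$ is killed by $\lie n^+\otimes A$, so it generates a submodule with weights in $\nu-\alpha_i-Q^+$. Dividing by all these submodules gives a quotient of $W(\nu)$ which contains $W'(\nu)$.
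\end{proof}

\begin{proof}[Proof of Theorem \ref{tensorthm}(ii)]
We may assume that $\lie g$ has rank two. In type $A_2$ let $V=V(\omega_1)\oplus V(\omega_2)$. In types $B_2$ and $G_2$ let $V$ be the simple module of dimension $5$ and $7$, respectively. Let $q$ be the invariant quadratic form and $v$ the sum of highest weight vectors of the simple summands of $V$. In each case $q(v)=0$ and $\lie gv=v^\perp$, so $G(B_N)v$ is open and dense in $Y_N$.

Take a function $F$ of grade $j<N$ as in Lemma \ref{quadric}. We may assume that it is homogeneous under scaling of each simple summand of $V$. Then $\tilde F(g)=F(gv)$ is a highest weight vector in the right regular representation of $G(B_N)$. Its weight $\nu$ is a sum of highest weights of summands of $V$. So $\varphi(uw_\nu)=(u\tilde F)(1)$ defines a linear form on the graded module $W_{\cP_3}(\nu)$, which vanishes outside grade $j$.

Suppose that $\tau_\nu$ is injective. Then $\varphi=\psi\circ\tau_\nu$ for a linear form $\psi$ vanishing outside grade $j$. By \eqref{fund} and $j<N$, the form $\psi$ factors through the tensor product of the modules $V(\omega_i)\otimes B_N$. The functions $\tilde F$ and $g\mapsto\psi(g\bw_\nu)$ on $G(B_N)$ have the same derivatives at $1$, and so coincide. The second is a polynomial in $gv$, contrary to the choice of $F$. Hence $\ker\tau_\nu\neq0$, and a minimal weight with this property has an obstruction.
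\end{proof}

\subsection{}\label{limit}
For Theorem \ref{tensorthm}(iii) we pass to infinite rank. Let $A=\cP_2$ and let $\Omega$ be a countable set. A \emph{weight of level $m$} is a function $\nu:\Omega\to\{0,\dots,m\}$ all of whose $m+1$ fibers are infinite. It is unique up to a permutation of $\Omega$.

Let $F\subset\Omega$ be a finite set meeting all fibers. Then $\nu|_F$ is a dominant weight of $\lie{sl}_F$ for any ordering of $F$ along which $\nu$ weakly decreases. For weight reasons, the generator of $W(\nu|_F)$ is killed by $E_{pq}\otimes A$ whenever $p\ne q$ and $\nu(p)\ge\nu(q)$. So these modules do not depend on the ordering, and they form a direct system. Let $W(\nu)$ be the limit and $w_\nu$ its generator. We have $\nu=\chi_1+\dots+\chi_m$, where $\chi_j$ is the characteristic function of $\{\nu\ge j\}$, and we obtain a map $\tau_\nu:W(\nu)\to\bigotimes_jW(\chi_j)$.

\begin{prop}
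If $\nu$ has level $30$, then $\tau_\nu$ is not injective.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tensorthm}(iii), given the proposition]
Let $m$ be the least level at which $\tau_\nu$ is not injective, so $2\le m\le30$. Choose $u$ with $0\ne uw_\nu\in\ker\tau_\nu$. For each proper non-empty subset $C\subset\{1,\dots,m\}$, the weights $\nu'=\sum_{j\in C}\chi_j$ and $\nu''=\nu-\nu'$ have smaller level. Hence $u(w_{\nu'}\otimes w_{\nu''})=0$.

These finitely many equations hold already for some finite set $F_0$, and then for all $F\supset F_0$. On the other hand $uw_{\nu|_F}\ne0$ for all such $F$. Thus $u$ is a $\nu|_F$--obstruction for every $F\supset F_0$, and we may take $N=|F_0|$.
\end{proof}

\subsection{}\label{thirty}
\begin{proof}[Proof of Proposition \ref{limit}]
Let $m=30$, let $M=\bc^m$ have basis $\epsilon_1,\dots,\epsilon_m$, and let $M_j$ be the span of $\epsilon_1,\dots,\epsilon_j$. We view a commuting pair of upper triangular matrices as a homomorphism $\rho:A\to\End M$. It makes $\bigwedge(\bc^F\otimes M)$ into an $\lie{sl}_F\otimes A$--module, in which
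\[v_\rho=\bigwedge_{p\in F}\ \bigwedge_{l\le\nu(p)}e_p\otimes\epsilon_l\]
is a highest weight vector of weight $\nu|_F$. If $uv_\rho\ne0$, this remains true when $F$ is enlarged, and so $uw_\nu\ne0$. If $\rho$ is diagonal, the module is a tensor product of $m$ evaluation modules $\bigwedge\bc^F$, and $\pm v_\rho$ is the tensor product of highest weight vectors of weights $\chi_j|_F$. By \eqref{fund}, if $uv_\rho=0$ for all diagonal $\rho$, then $\tau_\nu(uw_\nu)=0$. It therefore suffices to find $u$ which kills $v_\rho$ for all diagonal $\rho$, but not for all $\rho$.

The conjugates of diagonal pairs under invertible upper triangular matrices form a cone of dimension at most $\binom{30}2+60=495$. Now consider pairs of strictly block upper triangular matrices, for three blocks of size $10$. They depend on $600$ parameters, and commutativity imposes $100$ equations. Hence some commuting pair $\rho_0$ lies outside the closure of the cone. Choose a homogeneous polynomial $\Phi$ on pairs of upper triangular matrices, of degree $k$ say, which vanishes on the cone but not at $\rho_0$.

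For an invertible matrix $b$ with columns $b_j\in M_j$, consider
\[\det(b)^k\,\Phi(b^{-1}\rho\, b).\]
This vanishes identically in $b$ for diagonal $\rho$, but not for $\rho_0$. By Cramer's rule it is a linear combination, with coefficients independent of $\rho$, of products of $k$ determinants whose columns have the form $\rho(a)b_j$ with $a\in\{1,t_1,t_2\}$. Take a component which is homogeneous in each $b_j$ and non-zero for $\rho_0$, and polarize it completely. Then replace each determinant by the alternating sum of the tensor products of its columns. With $K=mk$, we obtain linear maps
\begin{gather*}
T_\rho:M_{j_1}\otimes\dots\otimes M_{j_K}\to M^{\otimes K},\\
T_\rho(c_1\otimes\dots\otimes c_K)=\sum_i\kappa_i\ \rho(a_{i1})c_{\pi_i(1)}\otimes\dots\otimes\rho(a_{iK})c_{\pi_i(K)},
\end{gather*}
where $\kappa_i\in\bc$, $a_{is}\in A$ and the permutations $\pi_i$ do not depend on $\rho$. By construction $T_\rho=0$ for diagonal $\rho$, and $T_{\rho_0}\ne0$.

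Choose distinct $p_1,\dots,p_K,q_1,\dots,q_K\in\Omega$ with $\nu(p_s)=j_s$ and $\nu(q_s)=0$, let $F$ contain them, and set
\[u=\sum_i\kappa_i\sgn(\pi_i)\prod_{s=1}^K\big(E_{q_s,\,p_{\pi_i(s)}}\otimes a_{is}\big).\]
Let $\psi_q(c)$ be exterior multiplication by $e_q\otimes c$, and let $\partial_{p,l}$ be the contraction removing $e_p\otimes\epsilon_l$. Then $E_{qp}\otimes a$ acts as $\sum_l\psi_q(\rho(a)\epsilon_l)\partial_{p,l}$. All the operators $\psi_{q_s}(c)$ and $\partial_{p_s,l}$ anticommute. Putting them in order cancels $\sgn(\pi_i)$ and gives
\[uv_\rho=\pm\sum_{l_1\le j_1,\,\dots,\,l_K\le j_K}\Psi\big(T_\rho(\epsilon_{l_1}\otimes\dots\otimes\epsilon_{l_K})\big)\,\partial_{p_1,l_1}\cdots\partial_{p_K,l_K}v_\rho,\]
where $\Psi(c_1\otimes\dots\otimes c_K)=\psi_{q_1}(c_1)\cdots\psi_{q_K}(c_K)$. Up to sign, the matrix entries of $T_\rho$ are the coefficients of distinct exterior monomials in this sum. Hence $uv_\rho=0$ if and only if $T_\rho=0$, as required.
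\end{proof}

\subsection{}\label{adjoint}
We shall need to know that one small weight has no obstruction.

\begin{lem}
For $\lie g=\lie{sl}_3$ and any $A$, the map $\tau=\tau_{\omega_1+\omega_2}$ is injective.
\end{lem}
\begin{proof}
Put $C=A\otimes A$, $a_1=a\otimes1$ and $a_2=1\otimes a$. The target of $\tau$ is $\lie{gl}_3\otimes C$, with
\[(x\otimes a)(y\otimes c)=xy\otimes a_1c-yx\otimes a_2c.\]
By Section \ref{untwisted}, $\tau$ is bijective in the highest weight. So $W(\omega_1+\omega_2)$ is a right $C$--module of the form $(\lie g\otimes C)\oplus T$, with $\lie g$ acting trivially on $T$. In it, the first component of $(x\otimes a)(y\otimes c)$ is the traceless part of the expression above. The second is $\tr(xy)D(a)c$ for a linear map $D:A\to T$. Since the module is cyclic, $T=D(A)C$, and we have $\tau(D(a)c)=\frac13\mathrm{Id}\otimes(a_1-a_2)c$.

Apply $[x\otimes a,x'\otimes b]=[x,x']\otimes ab$ to $y\otimes1$ and take components in $T$. The forms $\tr(xx'y)$ and $\tr(x'xy)$ are linearly independent, and the coefficient of the first gives $D(ab)=D(a)b_1+D(b)a_2$. It follows that the linear map $C\to T$, $a\otimes b\mapsto D(a)b_2$, sends $(a_1-a_2)c$ to $D(a)c$. Hence $\tau$ is injective on $T$.
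\end{proof}

\subsection{}\label{transfer}
Suppose that $\dim X\ge d$. Choosing local coordinates at a smooth point $x$ of a reduced component of dimension at least $d$, we obtain homomorphisms
\[\cP_d\to A\to\bc[[t_1,\dots,t_d]]\]
whose composite is the inclusion. Let $u$ be a $\nu$--obstruction for $\cP_d$. Let $M$ be the quotient of $W_{\cP_d}(\nu)$ by all sufficiently high grades, with generator $v$. Then $M$ is a finite--dimensional $L$--module supported at $x$, and $uv\ne0$. In particular the image of $u$ in $\bu(L)$ is a $\nu$--obstruction for $A$.

\begin{cor}
Some $\tau_\nu$ is not injective if $\dim X\ge3$ and $\lie g\ne\lie{sl}_2$, or if $\dim X\ge2$ and $\lie g=\lie{sl}_n$ with $n$ large. In particular, \cite[Conjecture 2.5]{BCGM} fails for any number of variables greater than one.\qed
\end{cor}

\section{Proofs of the main theorems}\label{proofs}

\subsection{}
\begin{proof}[Proof of Theorem \ref{main1}]
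Assume first that $\lie g_0$ is not abelian. Let $v$ be a test vector, generating the module $M$, and choose $J$ as in Proposition \ref{fingen}. As the action is free, \eqref{split} reads $L^\Gamma/JL^\Gamma\cong\bigoplus_x\lie g\otimes B_x$. The right hand side is also a quotient of $L$, so the action of $L^\Gamma$ on $M$ extends to $L$. The $\lie g_0$--module structure is unchanged. Hence $v$ is the image of the generator of $\widetilde W(\lambda)$, and Corollary \ref{criterion}(i) gives the first claim.

In the quasi-split case, write $v=\sum v_\mu$ as a sum of non-zero $\lie h$--weight vectors. Each lies in $M_\lambda$, and so is killed by $\lie n^+\otimes A$. It generates a copy of $V(\mu)$ in $M$, whence $\mu\in P^+(\lambda)$. Thus $w_{P^+(\lambda)}\succeq v$, and the same corollary gives the second claim.

If $\lie g_0$ is abelian and non-zero, the proof of Lemma \ref{grading} shows that $L^\Gamma$ is generated by its spaces of non-zero $\lie h_0$--weight. As $W^\Gamma(\lambda)$ has at most one weight, it is zero or the trivial module, and both claims are clear. If $\lie g_0=0$, the action is not quasi-split and the first map is the inclusion $\bu(L^\Gamma)\subset\bu(L)$.
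\end{proof}

\subsection{}\label{line}
For curves we use the following known theorem. Let $\sigma$ be a diagram automorphism of order $1$, $2$ or $3$, multiplying $t$ by a primitive root of unity of the same order. Then the endomorphism ring of any global Weyl module for $\lie g[t]^\sigma$ is a polynomial ring, and the module is free over it. For $\sigma=1$ this follows from \cite{CP,CL,FoL,Nao}. For $\sigma\ne1$ it is proved in the last section of \cite{CIK} outside type $A_{2n}$, and in \cite[Theorem D]{Chi} in type $A_{2n}$.

\begin{lem}
Let $A=\bc[t]$, and let $\Gamma$ act faithfully on $A$ by scaling $t$, and on $\lie g$ by diagram automorphisms. Then $\tau_\mu\circ\phi_\mu$ is injective for all $\mu\in P^+$.
\end{lem}
\begin{proof}
Let $k$ be the order of the kernel of the action on $\lie g$. Then $L^\Gamma$ is an algebra of the above kind in the variable $t^k$. So $W=W^\Gamma(\bar\mu)$ is free over the polynomial ring $\mathbf A=\End_{L^\Gamma}W$, which is a quotient of $\bu(\lie h[t]^\Gamma)$. Note that $\bar\mu$ is not exceptional.

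Write $\mu=\omega_{i_1}+\dots+\omega_{i_s}$. For $z\in\bc^s$, the character
\[\chi_z(\xi)=\sum_j\omega_{i_j}(\xi(z_j)),\qquad\xi\in\lie h[t]^\Gamma,\]
occurs on the highest weight vector of a tensor product of evaluation modules. It therefore defines a maximal ideal $\lie m_z$ of $\mathbf A$. Conversely, let $\lie m\in\Max\mathbf A$ and apply Section \ref{local} to the test vector $v\in W/W\lie m$. It spans its weight space, so $v=v'$. Since the radical of $L_x$ acts nilpotently, $\xi$ acts on $v$ by $\sum_x\mu_x(\xi(x))$. Expanding the $\mu_x$ in fundamental weights and using $(\gamma\omega_i)(\xi(\gamma x))=\omega_i(\xi(x))$, we see that this character is some $\chi_z$. Thus the morphism $z\mapsto\lie m_z$ is onto.

Suppose that the $z_j$ are non-zero and lie in distinct orbits, and use them as representatives in \eqref{split}. The values $\xi(x)\in\lie h^{\Gamma_x}$ can be prescribed independently on finitely many distinct orbits. So for $\lie m=\lie m_z$ we have $\lambda_{z_j}=\omega_{i_j}$, and all other $\lambda_x$ vanish. The hypothesis of Lemma \ref{local} then holds by the definition of $W(\omega_{i_j})$, and $\bw_\mu\succeq v$. Hence $\ker(\tau_\mu\circ\phi_\mu)\subset W\lie m$ for a dense set of maximal ideals $\lie m$. Since $W$ is free, the kernel is zero.
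\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\lambda=\bar\mu$ is not exceptional. By Corollary \ref{criterion}(i) and Lemma \ref{local}, it suffices to prove $\bw_{\mu_x}\succeq v_x$ in the notation of Section \ref{local}. Identify the completed local ring at $x$ with $\bc[[t]]$ so that $\Gamma_x$ acts by scaling $t$. This action is faithful by the assumption on stabilizers.

The vector $v_x$ is the image of the generator $w$ of the graded global Weyl module of weight $\lambda_x$ for $\lie g[t]^{\Gamma_x}$. The radical of $L_x$ acts nilpotently, so there is $N$ such that $t^N=0$ in $B_x$ and all elements of $\bu(\lie g[t]^{\Gamma_x})$ of grade $\ge N$ kill $v_x$. Write $\mu_x=\sum_j\omega_{i_j}$. Let $M_j$ be the quotient of $W_{\bc[t]}(\omega_{i_j})$ by the grades $\ge N$, and let $y\in\bigotimes_jM_j$ be the tensor product of the generators.

If $u\in\bu(\lie g[t]^{\Gamma_x})$ kills $y$, then its components of grade $<N$ kill $w$ by Lemma \ref{line}, and so $uv_x=0$. Thus $y\succeq v_x$ over $(\lie g\otimes\bc[t]/(t^N))^{\Gamma_x}$, and hence over $L^\Gamma$. Through $A\to\bc[t]/(t^N)$, each $M_j$ is a quotient of $W_A(\omega_{i_j})$. Therefore $\bw_{\mu_x}\succeq y\succeq v_x$.

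Now let $\lambda$ be exceptional and put $H=H_n+H_{n+1}$. Choose points $x,x'$ in distinct orbits with $\lie g^{\Gamma_x}=\lie g^{\Gamma_{x'}}=\lie g_0$. Let $\varpi$ be the highest weight of the spin module of $\lie g_0$. Then $\varpi(H)=\frac12$ and $\lambda-\varpi$ is dominant. The highest weight vector $v$ in the tensor product of the evaluation modules $V_0(\varpi)$ at $x$ and $V_0(\lambda-\varpi)$ at $x'$ is a test vector.

Suppose that $\phi_{P^+(\lambda)}$ is injective, and take $v'$ as in Corollary \ref{criterion}(ii). Choose $J$ of finite codimension, vanishing at $x$ and $x'$, such that $JL$ kills $\bigoplus M_\mu$. Let $r\in R$ represent the idempotent of $R/J$ belonging to the orbit of $x$. Then $H\otimes r\in L^\Gamma$ acts semisimply on $\bigoplus M_\mu$ with integer eigenvalues, since that space is a module for a copy $\lie g\otimes r$ of $\lie g$. But it acts on $v$ by $\frac12$. This contradicts $v'\succeq v$.
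\end{proof}

\subsection{}\label{needed}
The last ingredient turns an obstruction into a summand that cannot be omitted.

\begin{lem}
Let $\Gamma$ act freely on $X$ and by diagram automorphisms on $\lie g$. Suppose that a $\nu$--obstruction exists for $\cP_d$, where $d\le\dim X$. If $S\subset P^+(\bar\nu)$ is disjoint from $\Gamma\nu$, then $\phi_S$ is not injective.
\end{lem}
\begin{proof}
Take $x$, $u\in\bu(L)$ and $v\in M$ as in Section \ref{transfer}; then $v$ is a test vector. Suppose that $\phi_S$ is injective, and take $v'\in M'=\bigoplus M_\mu$ as in Corollary \ref{criterion}(ii). Choose $J$ of finite codimension such that $JL$ kills $M$ and $M'$, and write $L/JL=\bigoplus_y\lie g\otimes B_y$. Since the action is free,
\[\iota:L\to L^\Gamma/JL^\Gamma\subset L/JL,\qquad\iota(\xi)=\sum_{\gamma\in\Gamma}\gamma(\xi_x),\]
is a homomorphism, where $\xi_x$ is the image of $\xi$ in $\lie g\otimes B_x$. On $M$, the element $\iota(\xi)$ acts as $\xi$.

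The vector $v'$ is a finite sum of vectors $v''$, each of which is a highest weight vector for every $\lie g\otimes B_y$, of weights $\mu_y$ with $\sum_y\mu_y=\mu\in S$. Put $\nu_\gamma=\gamma^{-1}\mu_{\gamma x}$. When $L$ acts on $M'$ through $\iota$, we have $\bigotimes_\gamma w_{\nu_\gamma}\succeq v''$. Choose $c\in\bu(\lie h)$ taking the value $1$ at $\nu$, and the value $0$ at each of the finitely many weights $\sum_\gamma\nu_\gamma\ne\nu$ which occur.

We claim that $\iota(uc)v''=0$. This is clear unless $\sum_\gamma\nu_\gamma=\nu$. In that case $|\mu|=|\nu|$ forces $\mu_y=0$ for $y\notin\Gamma x$, so $\mu=\sum_\gamma\gamma\nu_\gamma$. Since $\mu\notin\Gamma\nu$, at least two of the $\nu_\gamma$ are non-zero. As $u$ is an obstruction, it kills $\bigotimes_\gamma w_{\nu_\gamma}$, and the claim follows. Thus $\iota(uc)v'=0$, while $\iota(uc)v=uv\ne0$. This contradicts $v'\succeq v$.
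\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In (i), every $B_x$ is a local quotient of $\cP_2$, and no weight is exceptional. The claim follows from Theorem \ref{tensorthm}(i), Lemma \ref{local} and Corollary \ref{criterion}(i).

For (ii), Theorem \ref{tensorthm}(ii) provides an obstruction for $\lie{sl}_3\otimes\cP_3$ and some weight $a\omega_1+b\omega_2$. By Lemma \ref{adjoint} and symmetry we may assume that $a\ge2$. The algebra $\lie g$ is simply laced. Choose a node $i$ moved by $\Gamma$ and a neighbor $j$. By Lemma \ref{levi}, $\nu=a\omega_i+b\omega_j$ has an obstruction for $\lie g\otimes\cP_3$. The set $P^+(\bar\nu)$ contains a weight whose support meets $\Gamma i$ in exactly one node, and another whose support meets it in two. At least one of them lies outside $\Gamma\nu$, and Lemma \ref{needed} applies.

For (iii), take $m$ and $N$ from Theorem \ref{tensorthm}(iii), and set $n_0=(2m+1)N$. Let $\lambda$ be the restriction of $\omega_N+\omega_{2N}+\dots+\omega_{mN}$. An element of $P^+(\lambda)$ is obtained by choosing one of $\omega_{jN}$ and $\omega_{n-jN}$ for each $j$, so there are $2^{m-1}\ge2$ orbits. Every such element satisfies the hypothesis of Theorem \ref{tensorthm}(iii). By Lemma \ref{needed}, $\phi_S$ is not injective if $S$ misses an orbit. If $S$ meets every orbit, then $\phi_S$ is injective by Theorem \ref{main1} and \eqref{twist}.
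\end{proof}

\subsection{}
We end with an explicit example and with the cases that our results leave open.

\begin{rem}
In five variables an element of $\ker\tau_\nu$ can be written down directly. Let $\lie g=\lie{sl}_3$ and $\nu=2\omega_1+2\omega_2$, let $y_1,\dots,y_5$ be a basis of $\lie h\oplus\lie n^-$, and put
\[u=\sum_{\pi}\sgn(\pi)(y_1\otimes t_{\pi(1)})\cdots(y_5\otimes t_{\pi(5)}),\]
the sum being over all permutations. Then $u\bw_\nu=0$, because two of the five variables must fall into the same one of the four tensor factors. Now let $\lie g\otimes\cP_5$ act on the polynomial functions on $\lie g^5$ as follows: $\lie g$ acts through the adjoint action, $y\otimes t_i$ differentiates along $y$ in the $i$th argument, and higher grades act by zero. The determinant of the images of the five arguments in $\lie g/\lie n^+$ is a highest weight vector of weight $\nu$, and $u$ sends it to a non-zero constant. Hence $uw_\nu\ne0$.
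\end{rem}

\begin{rem}
Our argument gives no explicit value for $n_0$. For smooth surfaces, we have not decided whether all $\phi_\mu$ are injective for $\lie{sl}_n$ with $4\le n<n_0$, or in types $D$ and $E_6$. Theorem \ref{main2} shows that freeness of the action cannot be removed from Theorem \ref{main1}. Beyond smooth curves, we have not classified the non-free actions for which \eqref{map} is injective.
\end{rem}

\end{document}
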